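\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Maximal eigenvalue ratios on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest ratio $\lambda_k/\lambda_j$ of two Laplace eigenvalues among metric graphs with at most $\beta$ independent cycles, at most $N$ Neumann leaves, and any number of Dirichlet vertices.
The supremum is comparable to $k(k+N+\beta)/j^2$, with absolute constants.
For $j=1$, it is asymptotic to $\pi^2(k-1)(\beta+N/2)$ as $N+\beta \to \infty$.
We also prove that the supremum is always attained.
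This answers two questions of Harrell, Kennedy, and Ramos.
The proofs apply a length bound of Ariturk to superlevel sets, and extend his pruning of pendant edges to two frequencies at once.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns ratios of eigenvalues of quantum graphs.
By a graph we mean a metric graph $G$ with finitely many edges, each of finite positive length, and no isolated vertices.
Loops and multiple edges are allowed.
Some of the pendant vertices are designated as Dirichlet vertices, and the other pendant vertices are called Neumann leaves.
An eigenfunction is a non-zero continuous function $f$ on $G$ such that
\begin{equation}
\label{problem}
	\begin{cases}
		-f'' = \lambda f & \text{ on each edge,} \\
		f(v) = 0 & \text{ at each Dirichlet vertex $v$,} \\
		\sum_{e \sim v} f'(v) = 0 & \text{ at every other vertex $v$.}
	\end{cases}
\end{equation}
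Here the derivatives point from $v$ into the edges.
We list the eigenvalues with multiplicity as
\[
	0 \le \lambda_1(G) \le \lambda_2(G) \le \lambda_3(G) \le \ldots
\]
The numbering starts at one even when the lowest eigenvalue is zero.

Write $L(G)$ for the total length and $N(G)$ for the number of Neumann leaves.
The Betti number $\beta(G)$ is the number of edges, minus the number of vertices, plus the number of components.
We call $G$ \emph{grounded} if each component contains a Dirichlet vertex.
Let $\cG(N,\beta)$ be the class of graphs which are connected or grounded, and which satisfy $N(G) \le N$ and $\beta(G) \le \beta$.
The number of Dirichlet vertices is not restricted.
For $k>j \ge 1$, define
\[
	\Lambda_{k,j}(N,\beta) = \sup \bigg\{ \frac{\lambda_k(G)}{\lambda_j(G)} : G \in \cG(N,\beta), \ \lambda_j(G)>0 \bigg\}.
\]
A disconnected grounded graph can be regarded as a connected graph with a Dirichlet condition at one non-pendant vertex, by identifying one Dirichlet vertex from each component.
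This changes neither the spectrum nor $N(G)$ and $\beta(G)$.
The condition at that vertex can be approximated by attaching a short edge which ends at a Dirichlet vertex, see Lemma~\ref{continuity}.
Therefore the supremum is the same if only connected graphs are admitted.

For Euclidean domains, universal bounds on Dirichlet eigenvalue ratios go back to Payne, P\'olya, and Weinberger \cite{PPW}, and the sharp bound on $\lambda_2/\lambda_1$ is due to Ashbaugh and Benguria \cite{AB}.
Nicaise \cite{N} proved that $\lambda_{j+1} \le 5 \lambda_j$ on trees whose leaves are all Dirichlet vertices.
Demirel and Harrell \cite{DH} showed that no such bound holds on general graphs.
Their balloon graphs satisfy $\lambda_2/\lambda_1 \sim \pi^2 \beta$ as $\beta \to \infty$, see \cite[Example~1.5]{BHY}.
Harrell, Kennedy, and Ramos \cite{HKR} improved Nicaise's estimate to $\lambda_{2j} \le 4 \lambda_j$.
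They deduced that
\begin{equation}
\label{hkr1}
	\Lambda_{k,j}(N,\beta) \le \frac{4k^2}{(j-N-\beta)^2} \qquad \text{if } k>j>N+\beta.
\end{equation}
This does not cover the low eigenvalues, which are the ones responsible for the counterexamples.
For a connected graph with $d$ Dirichlet vertices and $\lambda_j>0$, they recorded the bound
\begin{equation}
\label{hkr2}
	\frac{\lambda_k(G)}{\lambda_j(G)} \le 4 \bigg( k-2+d+\frac{3\beta(G)+N(G)}{2} \bigg)^2.
\end{equation}
They asked for a bound which holds for all indices and does not depend on $d$ \cite[Open Problem~1.12(4)]{HKR}.
Our first theorem gives such a bound, with the optimal order in all four parameters.

\begin{Theorem}
\label{thmorder}
For all $k>j \ge 1$ and all $N, \beta \ge 0$,
\begin{equation}
\label{order}
	\frac{1}{3} \cdot \frac{k(k+N+\beta)}{j^2} \le \Lambda_{k,j}(N,\beta) \le 576 \pi^2 \cdot \frac{k(k+N+\beta)}{j^2}.
\end{equation}
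\end{Theorem}

In particular, the growth in $N+\beta$ is linear, whereas \eqref{hkr2} is quadratic.
The constants in \eqref{order} are not optimal, and \eqref{hkr1} has a better constant when $j$ is large compared to $N+\beta$.
For $j=1$, we find the exact leading constant when the graph has many cycles or Neumann leaves.

\begin{Theorem}
\label{thmasymp}
There is an absolute constant $C$ with the following property.
Let $k \ge 2$, let $\nu = \beta + N/2$, and assume $\nu \ge 2k$.
Then
\begin{equation}
\label{asymp}
	1 \le \frac{\Lambda_{k,1}(N,\beta)}{\pi^2 (k-1) \nu} \le 1 + \frac{C}{\log(\nu/k)}.
\end{equation}
\end{Theorem}

For $k=2$ and $N=0$, this shows that the balloon graphs are asymptotically extremal.
We do not determine the leading constant for $j \ge 2$.

Harrell, Kennedy, and Ramos also studied the existence of maximizers when the number of edges is bounded, allowing a Dirichlet condition at a non-pendant vertex \cite[Theorem~1.10]{HKR}.
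They singled out as the major question whether it is enough to bound $N$ and $\beta$ \cite[Open Problem~1.12(5)]{HKR}.
The difficulty is that the number of Dirichlet vertices may diverge along a maximizing sequence.
We show that the answer is yes.

\begin{Theorem}
\label{thmexist}
For all $k>j \ge 1$ and all $N, \beta \ge 0$, there is a graph $G$ in $\cG(N,\beta)$ such that $\lambda_j(G)>0$ and
\[
	\frac{\lambda_k(G)}{\lambda_j(G)} = \Lambda_{k,j}(N,\beta).
\]
\end{Theorem}

The theorem is false if the maximizer is required to be connected with Dirichlet conditions only at pendant vertices, see Example~\ref{notconnected}.

Our starting point is the following estimate of Ariturk \cite[Lemma~3.1]{A}, which is also contained in \cite[Theorem~4.9]{BKKM17}.
He proved it by fixing a frequency and removing pendant edges one at a time, while keeping track of the length and the number of leaves.

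\begin{Lemma}[Ariturk]
\label{lemtree}
Let $T$ be a tree with $d$ leaves, all of which are Dirichlet vertices.
For $i \ge 1$,
\[
	\lambda_i(T) \le \frac{(i+d-2)^2 \pi^2}{L(T)^2}.
\]
\end{Lemma}

An estimate of this kind, applied to the whole graph, is the source of the term $d$ in \eqref{hkr2}.
We apply it instead to every superlevel set of a function.
There it becomes an isoperimetric inequality in which $d$ is the perimeter, and the coarea formula absorbs the perimeter into the energy.
The outcome is the next lemma.
We write $H^1_0(G)$ for the space of continuous functions which are $H^1$ on each edge and vanish at the Dirichlet vertices.

\begin{Lemma}
\label{lemmass}
Let $G$ be a grounded graph with $\lambda_k(G)>1$.
There is a positive measure $\mu$ on $G$ with $\mu(G) \le 2(k+N(G)+\beta(G))$ such that, for every $f$ in $H^1_0(G)$,
\begin{equation}
\label{mass}
	\int_G f^2 \le 8\pi^2 \int_G |f'|^2 + 2\sqrt{2}\, \pi \int_G f^2 \, d\mu.
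\end{equation}
\end{Lemma}

Theorem~\ref{thmorder} follows from this lemma and a bound on effective resistances.
Theorem~\ref{thmasymp} uses the same argument with a more precise length bound.
For Theorem~\ref{thmexist} we return to the pruning itself, and carry it out in a way which controls $\lambda_j$ and $\lambda_k$ together.

Section 2 collects basic facts, the examples which give the lower bounds, and several comparison lemmas.
Section 3 contains the proofs of Lemma~\ref{lemmass} and Theorem~\ref{thmorder}.
Theorem~\ref{thmasymp} is proved in Section 4, and Theorem~\ref{thmexist} in Section 5.

We mention some related work and the origins of our tools.
Harrell, Maltsev, and Osman \cite{HMO} maximized the ratio of the first two positive eigenvalues among Neumann trees with a given number of edges.
They also replace pendant subgraphs while controlling two eigenvalues, using surgery principles of Berkolaiko, Kennedy, Kurasov, and Mugnolo \cite{BKKM19}.
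Borthwick, Harrell, and Yu \cite{BHY} bounded $\lambda_2/\lambda_1$ on special families of graphs.
The passage from isoperimetric and capacitary inequalities to eigenvalue bounds is classical, see Maz'ya \cite{M}, and Nicaise \cite{N} for metric graphs.
Test functions built from an equilibrium potential go back to P\'olya and Szeg\H{o} \cite{PS}.
The selection of points in Lemma~\ref{greedy} is the greedy rule used in kernel interpolation \cite{DSW}.
The recursion in Lemma~\ref{length} is the usual one for Weyl functions on a tree \cite{ASW}, written in Pr\"ufer angles.

\section{Background}

A general reference for this section is Berkolaiko and Kuchment \cite{BK}.
All functions are real valued.
The length of a subset $F$ of $G$ is denoted by $|F|$.
The min-max principle states that
\begin{equation}
\label{minmax}
	\lambda_i(G) = \min_U \max_{f \in U \setminus \{0\}} \frac{\int_G |f'|^2}{\int_G f^2} = \max_W \inf_{f \in W \setminus \{0\}} \frac{\int_G |f'|^2}{\int_G f^2}.
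\end{equation}
Here $U$ ranges over subspaces of $H^1_0(G)$ of dimension $i$, and $W$ over closed subspaces of codimension at most $i-1$.

Call a non-zero function $f$ in $H^1_0(G)$ \emph{slow} if $\int_G |f'|^2 \le \int_G f^2$.
Call two functions \emph{disjoint} if their product vanishes.
By \eqref{minmax}, a graph with $\lambda_k(G)>1$ carries at most $k-1$ pairwise disjoint slow functions.
An arch of the sine function on a segment of length $\pi$ is slow.
Hence, if $\ell(e)$ denotes the length of an edge $e$,
\begin{equation}
\label{longedges}
	\lambda_k(G)>1 \quad \Longrightarrow \quad \sum_e \lfloor \ell(e)/\pi \rfloor \le k-1.
\end{equation}

To \emph{cut} $G$ at a point means to make the point a vertex and then split it into pendant Dirichlet vertices.
The resulting graph $G'$ satisfies
\begin{equation}
\label{interlace}
	\lambda_i(G) \le \lambda_i(G') \le \lambda_{i+1}(G).
\end{equation}
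If $G$ is in $\cG(N,\beta)$, then $G'$ is a grounded graph in $\cG(N,\beta)$.

Vertices of degree two can be inserted or suppressed without changing the spectrum.
Suppose they have been suppressed, with a component which is a circle counted as one edge.
If $G$ has $p$ pendant vertices, then summing the degrees shows that
\begin{equation}
\label{count}
	\#\{\text{vertices of degree} \ge 3\} \le 2\beta(G)+p, \qquad \#\{\text{edges}\} \le 3\beta(G)+2p.
\end{equation}

\begin{Example}
\label{intervals}
Let $k>j \ge 1$ and $h = \lfloor (k-1)/j \rfloor$.
Let $G$ consist of $j$ disjoint intervals of length $(h+1)\pi$ whose endpoints are Dirichlet vertices.
Then $\lambda_j(G)=(h+1)^{-2}$, and there are $jh \le k-1$ eigenvalues less than one.
Therefore
\[
	\Lambda_{k,j}(N,\beta) \ge (h+1)^2 \ge \max \big( 4, k^2/j^2 \big).
\]
\end{Example}

\begin{Example}
\label{broom}
Let $h \ge 1$ and $p,q \ge 0$ be integers with $p+q \ge 1$.
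Join a Dirichlet vertex to a vertex $v$ by an edge of length $h\pi$, called the handle.
At $v$, attach $p$ edges of length $\pi/2$ ending at Neumann leaves, and $q$ loops of length $\pi$.
We call this graph $B$ a broom.
After cutting at $v$, exactly $h-1$ eigenvalues are less than one, so $\lambda_{h+1}(B) \ge 1$ by \eqref{interlace}.
The test function which is linear on the handle and equal to one elsewhere gives
\[
	\lambda_1(B) \le \frac{1}{\pi^2 h (q+p/2)}.
\]
\end{Example}

The next lemma is a special case of a result of Berkolaiko, Latushkin, and Sukhtaiev \cite{BLS}, see also \cite[Appendix~A]{BL}.
We include the short proof.

\begin{Lemma}
\label{continuity}
Let $G_n$ be connected or grounded graphs which differ only in their edge lengths.
Assume the lengths converge to finite limits, not all zero.
Form $G$ by assigning the limiting lengths and contracting the edges of length zero.
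Discard isolated vertices, and cut at each vertex into which a Dirichlet vertex was contracted.
Then $\lambda_i(G_n) \to \lambda_i(G)$ for every $i$.
\end{Lemma}

\begin{proof}
A function in $H^1_0(G)$ can be moved to $G_n$ by rescaling the surviving edges and using constants on the others.
This gives $\limsup \lambda_i(G_n) \le \lambda_i(G)$.
Conversely, take the first $i$ orthonormal eigenfunctions of $G_n$.
They are bounded in $H^1$, and hence uniformly bounded.
On the shrinking edges, their $L^2$ norms and their oscillations tend to zero.
On the other edges, after rescaling, a subsequence converges uniformly and weakly in $H^1$.
The limits form an orthonormal family in $H^1_0(G)$.
Weak lower semicontinuity of the energy gives $\lambda_i(G) \le \liminf \lambda_i(G_n)$.
\end{proof}

We next compare a graph with an interval whose length is an effective resistance.

\begin{Lemma}
\label{potential}
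Let $G$ be a grounded graph, and let $Z$ be a finite set containing the Dirichlet vertices.
Let $F$ be a non-empty finite union of points and closed segments, disjoint from $Z$.
Let $h$ minimize $\int_G |h'|^2$ subject to $h=1$ on $F$ and $h=0$ on $Z$.
Define $R$ by $1/R = \int_G |h'|^2$.
If $g$ is a Lipschitz function on $[0,R]$ with $g(0)=0$, then the composition $u = g(Rh)$ satisfies
\[
	\int_G |u'|^2 = \int_0^R |g'|^2, \qquad \int_G u^2 \ge \int_0^R g^2 + |F|\, g(R)^2.
\]
\end{Lemma}

\begin{proof}
The function $h$ is piecewise linear with values in $[0,1]$.
Let $\phi$ be a Lipschitz function on $[0,1]$ with $\phi(0)=0$.
Then $\phi(h)-\phi(1)h$ vanishes on $F \cup Z$, so minimality of $h$ and the coarea formula give
\[
	\int_0^1 \phi'(t) \sum_{h(x)=t} |h'(x)| \, dt = \int_G \phi'(h) |h'|^2 = \frac{1}{R} \int_0^1 \phi'(t) \, dt.
\]
Thus $\sum_{h(x)=t} |h'(x)| = 1/R$ for almost every $t$ in $(0,1)$.
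It follows that $\sum_{h(x)=t} |h'(x)|^{-1} \ge R$.
Both claims now follow from the coarea formula.
\end{proof}

For $0 \le \rho \le R$, there are $\lfloor \rho/\pi+1/2 \rfloor$ pairwise disjoint non-zero functions $g$ which vanish on $[0,R-\rho]$ and satisfy $\int |g'|^2 \le \int g^2$.
To see this, use consecutive arches of the sine function.
If a length of at least $\pi/2$ remains, add half an arch continued by a constant.
Lemma~\ref{potential} turns these into disjoint slow functions on $G$.

\begin{Lemma}
\label{height}
Let $G$ be a grounded graph with $\lambda_k(G)>1$.
Let $f$ be in $H^1_0(G)$, and assume $f \ge t>0$ on a non-empty finite union $F$ of points and closed segments.
Then
\[
	t^2 \le k\pi \int_G |f'|^2, \qquad \text{and if $|F|>0$,} \qquad t^2 \le \bigg( (k-1)\pi + \frac{1}{|F|} \bigg) \int_G |f'|^2.
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{potential} with $Z$ equal to the set of Dirichlet vertices.
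Comparing $h$ with $\min(|f|/t,1)$ gives $t^2 \le R \int_G |f'|^2$.
If $R \ge k\pi$, then $G$ carries $k$ disjoint slow functions, which is impossible.
Suppose $R \ge (k-1)\pi+1/|F|$.
Place $k-1$ arches on $[0,(k-1)\pi]$.
Let one more function rise linearly from zero to one over the next interval of length $1/|F|$, and remain constant afterwards.
Its energy is $|F|$, so its composition with $Rh$ is slow.
Again there are $k$ disjoint slow functions.
\end{proof}

The last lemma of this section describes two operations on pendant edges.
They leave the spectrum unchanged at frequency one and can only lower the eigenvalues at frequencies up to one half.

\begin{Lemma}
\label{prune}
Let $G'$ be obtained from $G$ by one of the following operations.
\begin{enumerate}
\item[(a)] Two edges of lengths $\ell_1, \ell_2 < \pi$ join Dirichlet vertices to the same vertex $v$, of degree at least three.
Replace them by one such edge, whose length $\ell \in (0,\pi)$ is given by $\cot \ell = \cot \ell_1 + \cot \ell_2$.
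\item[(b)] A segment of length $\ell_1<\pi/2$ joins an interior point $v$ of an edge to a Neumann leaf on that edge.
Replace it by a loop at $v$ of length $2\ell$, where $\ell \in (0,\pi/2)$ is given by $2 \tan \ell = \tan \ell_1$.
\end{enumerate}
Then $G$ and $G'$ have the same number of eigenvalues less than one, and the same number equal to one.
If $0<\lambda_j(G) \le 1/4$, then $\lambda_j(G') \le \lambda_j(G)$.
\end{Lemma}

\begin{proof}
Let $P$ be the part which is removed, and let $G_0$ be the rest of $G$.
For $0<\kappa \le 1$, consider the form $Q_\kappa(f) = \int |f'|^2 - \kappa^2 \int f^2$.
It is positive definite on the functions in $H^1_0(G)$ which vanish on $G_0$.
The $Q_\kappa$-orthogonal complement of this subspace consists of the functions which solve $-f''=\kappa^2 f$ on $P$, with the appropriate conditions at the leaves.
On this complement, $Q_\kappa$ equals
\begin{equation}
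\label{reduced}
	\int_{G_0} \big( |f'|^2 - \kappa^2 f^2 \big) + \kappa\, m(\kappa) f(v)^2.
\end{equation}
Here $m(\kappa) = \cot \kappa\ell_1 + \cot \kappa\ell_2$ in case (a), and $m(\kappa) = -\tan \kappa\ell_1$ in case (b).
The number of eigenvalues of $G$ less than $\kappa^2$ is the largest dimension of a subspace on which \eqref{reduced} is negative definite.
The number which are at most $\kappa^2$ is the largest dimension of a subspace on which it is non-positive.
The same holds for $G'$, with $m$ replaced by $\tilde m(\kappa) = \cot \kappa\ell$ in case (a), and by $\tilde m(\kappa) = -2\tan \kappa\ell$ in case (b).
Since $\tilde m(1)=m(1)$, it remains to prove that $\tilde m(\kappa) \le m(\kappa)$ for $\kappa \le 1/2$.

The function $q(x) = \tan x / \tan \kappa x$ is increasing on $(0,\pi/2)$.
Indeed its logarithmic derivative is $2/\sin 2x - 2\kappa/\sin 2\kappa x$, which is positive because the sine function is strictly concave on $[0,\pi]$.
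In case (b) we have $\ell<\ell_1$, so
\[
	2 \tan \kappa\ell = \frac{\tan \ell_1}{q(\ell)} \ge \frac{\tan \ell_1}{q(\ell_1)} = \tan \kappa\ell_1.
\]
In case (a), assume $\ell_1 \le \ell_2$.
If $\ell_2 \ge \pi/2$, then $\ell \ge \ell_1$ and $\cot \kappa\ell_2>0$, which gives the claim.
Otherwise $\ell<\ell_1 \le \ell_2<\pi/2$, and
\[
	\cot \kappa\ell = q(\ell)(\cot \ell_1 + \cot \ell_2) \le q(\ell_1)\cot \ell_1 + q(\ell_2) \cot \ell_2 = m(\kappa). \qedhere
\]
\end{proof}

\section{Ratio estimates}

The goal of this section is Theorem~\ref{thmorder}.
We begin with the inequality which removes the dependence on the Dirichlet vertices.

\begin{proof}[Proof of Lemma~\ref{lemmass}]
Choose $\beta(G)$ interior points of edges such that cutting at these points gives a forest.
Let $S$ consist of these points and the Neumann leaves.
Let $\psi_1, \ldots, \psi_{k-1}$ be the first $k-1$ orthonormal eigenfunctions of $G$, and define
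\[
	\mu = 2 \sum_{l=1}^{k-1} \psi_l^2 \, dx + 2 \sum_{s \in S} \delta_s.
\]
This measure has the required total mass.

By density, it suffices to prove \eqref{mass} when $f$ is piecewise linear.
For $t>0$, let $\Omega_t = \{ |f|>t \}$, and let $n(t)$ be the number of points where $|f|=t$.
We exclude the finitely many values which $|f|$ takes at vertices, at break points, and on $S$.
Make the boundary points of $\Omega_t$ into Dirichlet vertices, and cut at the points of $S \cap \Omega_t$.
This gives a forest whose leaves are all Dirichlet vertices.
It has at most $n(t)+2\,\#(S \cap \Omega_t)$ leaves.

Let $b$ be the number of eigenvalues of this forest which are at most $1/2$.
Apply Lemma~\ref{lemtree} to each component, using its first eigenvalue greater than $1/2$.
Summing over the components gives
\begin{equation}
\label{forest}
	|\Omega_t| \le \sqrt{2}\, \pi \Big( b + n(t) + 2\,\#(S \cap \Omega_t) \Big).
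\end{equation}
Let $u_1, \ldots, u_b$ be the corresponding orthonormal eigenfunctions, extended by zero to $G$.
Let $\Pi$ be the orthogonal projection in $L^2(G)$ onto the span of $\psi_1, \ldots, \psi_{k-1}$.
Since $\lambda_k(G)>1$, we have $\| u_i - \Pi u_i \|^2 \le \| u_i' \|^2 \le 1/2$.
By Bessel's inequality,
\[
	\frac{b}{2} \le \sum_{i=1}^b \| \Pi u_i \|^2 = \sum_{l=1}^{k-1} \sum_{i=1}^b \langle u_i, \psi_l \rangle^2 \le \sum_{l=1}^{k-1} \int_{\Omega_t} \psi_l^2.
\]
Therefore \eqref{forest} implies the isoperimetric inequality
\[
	|\Omega_t| \le \sqrt{2}\, \pi \big( \mu(\Omega_t) + n(t) \big).
\]
Multiply by $2t$ and integrate over $t>0$.
The coarea formula gives
\[
	\int_G f^2 \le \sqrt{2}\, \pi \int_G f^2 \, d\mu + 2\sqrt{2}\, \pi \int_G |ff'|.
\]
The last term is at most $\frac12 \int_G f^2 + 4\pi^2 \int_G |f'|^2$, and \eqref{mass} follows.
\end{proof}

To control the integral against $\mu$, we need a small set of points which is close to every point of $G$ in the sense of effective resistance.

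\begin{Lemma}
\label{greedy}
Let $G$ be a grounded graph with $\lambda_k(G)>1$, and let $1 \le m \le k$.
There is a set $X$ of at most $m-1$ points such that every $f$ in $H^1_0(G)$ which vanishes on $X$ satisfies
\[
	\max_G f^2 \le \frac{6\pi k}{m} \int_G |f'|^2.
\]
\end{Lemma}

\begin{proof}
Let $r=6\pi k/m$, and suppose there is no such set.
Then we can choose points $x_1, \ldots, x_m$ in turn, so that for each $p$ there is a function in $H^1_0(G)$ which vanishes at $x_1, \ldots, x_{p-1}$, equals one at $x_p$, and has energy less than $1/r$.

For $i \le p$, let $h_i^p$ be the function of least energy in $H^1_0(G)$ which equals one at $x_i$ and vanishes at the other points among $x_1, \ldots, x_p$.
The maximum principle gives $h_i^p \ge 0$ and $\sum_i h_i^p \le 1$.
The energy of $h_p^p$ is less than $1/r$.
For $i<p$,
\[
	h_i^p = h_i^{p-1} - h_i^{p-1}(x_p)\, h_p^p.
\]
The functions $h_i^{p-1}$ and $h_p^p$ are orthogonal with respect to the energy, because $h_p^p$ vanishes at $x_1, \ldots, x_{p-1}$.
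Also $\sum_{i<p} h_i^{p-1}(x_p)^2 \le 1$.
Hence the sum of the energies increases by at most $2/r$ in passing from $p-1$ to $p$.

Let $1/R_i$ be the energy of $h_i^m$.
We have shown that $\sum_i 1/R_i \le 2m/r$, so the Cauchy--Schwarz inequality gives $\sum_i R_i \ge mr/2$.
Apply Lemma~\ref{potential} and the remark after it to $h_i^m$, with $\rho=R_i/2$.
This gives at least $R_i/(2\pi)-1/2$ disjoint slow functions which vanish outside the set $\{ h_i^m>1/2 \}$.
These sets are pairwise disjoint.
The total number of disjoint slow functions is therefore at least
\[
	\frac{mr}{4\pi} - \frac{m}{2} = \frac{3k-m}{2} \ge k.
\]
This contradicts $\lambda_k(G)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmorder}]
We start with the upper bound.
Let $G$ be a grounded graph in $\cG(N,\beta)$, scaled so that $\lambda_k(G)>1$.
Let $\mu$ be the measure from Lemma~\ref{lemmass}.
Put $m=\lceil j/2 \rceil$, and let $X$ be the set from Lemma~\ref{greedy}.
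Let $H$ be the space of functions in $H^1_0(G)$ which vanish on $X$, with the inner product $\int_G f'g'$.
If $(e_i)$ is an orthonormal basis of $H$, then $\sum_i e_i(x)^2 \le 6\pi k/m$ at every point $x$.
Hence the form $\int_G f^2 \, d\mu$ on $H$ is represented by a non-negative operator with trace at most $6\pi k \mu(G)/m$.
The $m$-th largest eigenvalue of this operator is at most $1/m$ times its trace.
So there is a closed subspace $W$ of $H$, of codimension at most $m-1$, on which
\[
	\int_G f^2 \, d\mu \le \frac{6\pi k \mu(G)}{m^2} \int_G |f'|^2 \le \frac{48 \pi k(k+N+\beta)}{j^2} \int_G |f'|^2.
\]
The codimension of $W$ in $H^1_0(G)$ is at most $2m-2 \le j-1$.
By \eqref{mass} and \eqref{minmax},
\[
	\frac{1}{\lambda_j(G)} \le 8\pi^2 + 96\sqrt{2}\, \pi^2\, \frac{k(k+N+\beta)}{j^2} \le 144 \pi^2\, \frac{k(k+N+\beta)}{j^2}.
\]
The scaling can be chosen so that $\lambda_k(G)$ is arbitrarily close to one.
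Therefore the right side is an upper bound for $\lambda_k(G)/\lambda_j(G)$.

If $G$ is not grounded and $\lambda_j(G)>0$, then $j \ge 2$.
Cut $G$ at any point to obtain a grounded graph $G'$.
By \eqref{interlace}, the ratio $\lambda_k(G)/\lambda_j(G)$ is at most $\lambda_k(G')/\lambda_{j-1}(G')$.
Since $j-1 \ge j/2$, the upper bound in \eqref{order} follows.

We turn to the lower bound.
By Example~\ref{intervals}, we have $\Lambda_{k,j}(N,\beta) \ge k^2/j^2$.
This suffices if $\max(N,\beta)<j$, since then $N+\beta<2k$.
Otherwise, let
\[
	h = \bigg\lfloor \frac{k-1}{j} \bigg\rfloor \ge \frac{k}{2j}, \qquad s = \bigg\lfloor \frac{\max(N,\beta)}{j} \bigg\rfloor \ge \frac{N+\beta}{4j}.
\]
Take $j$ disjoint copies of the broom from Example~\ref{broom}, with $(p,q)=(s,0)$ if $N \ge \beta$, and $(p,q)=(0,s)$ otherwise.
This graph is in $\cG(N,\beta)$ and has at most $jh \le k-1$ eigenvalues less than one.
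Therefore
\[
	\Lambda_{k,j}(N,\beta) \ge \frac{\pi^2 hs}{2} \ge \frac{k(N+\beta)}{2j^2}.
\]
Adding twice this bound to the bound from Example~\ref{intervals} completes the proof.
\end{proof}

\section{Ratios to the first eigenvalue}

In the length bound of \cite[Theorem~4.9]{BKKM17}, each independent cycle accounts for a length of $3\pi/2$ at frequency one.
For Theorem~\ref{thmasymp} we need the smaller coefficient $\pi$, which is the one attained by the stower graphs of Band and L\'evy \cite{BL}.
The next lemma provides it when $k$ is small compared to the Betti number.

\begin{Lemma}
\label{length}
Let $G$ be a grounded graph whose vertices have degree one or three.
Assume that $\lambda_k(G)>1$, that $\beta(G)+N(G)/2 \le \nu$, and that $G$ has $d$ Dirichlet vertices.
For every integer $r \ge 1$,
\begin{equation}
\label{length1}
	L(G) \le \pi \nu \Big( 1+\frac{4}{r} \Big) + 6\pi k\, 2^r + 3\pi d.
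\end{equation}
\end{Lemma}

\begin{proof}
The proof has three steps.
We first cut the graph until it has no small region which carries a slow function.
We then attach angles to the edges, and finally add up these angles.

\emph{Step 1:}
Cut each edge $e$ into $\lfloor \ell(e)/\pi \rfloor+1$ equal pieces.
By \eqref{longedges}, this takes at most $k-1$ cuts.
Now every edge is shorter than $\pi$.

Call a vertex free if it is not a Dirichlet vertex.
For a free vertex $v$, let $B_i(v)$ be the set of free vertices which can be reached from $v$ by a path with at most $i$ edges.
Let $H_v$ be the space of functions in $H^1_0$ which vanish at every vertex outside $B_r(v)$, and on every edge with no endpoint in $B_r(v)$.
If some $H_v$ contains a slow function, record this function and cut at all vertices of $B_{r+1}(v)$.
Repeat this in the new graph for as long as possible.

After each round, the edges carrying the recorded function have no free endpoints.
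So the recorded functions are pairwise disjoint, and there are at most $k-1$ rounds.
Each round involves at most $6 \cdot 2^r-2$ vertices.
Thus the total number of cuts in this step is at most $k(6 \cdot 2^r-1)$.

Let $G'$ be the final graph.
Let $E$ be its number of edges, and let $V$ be its number of vertices which are Dirichlet or have degree three.
Each cut increases this vertex count by at most two, and only the first cuts increase the number of edges.
By \eqref{count},
\begin{equation}
\label{ve}
	V \le 2\nu + 2d + 2k(6 \cdot 2^r-1), \qquad E \le 4\nu+2d+k.
\end{equation}

\emph{Step 2:}
Consider each edge of $G'$ with both orientations.
Write $\bar e$ for the reverse of $e$, and write $e \to u$ if $e$ ends at $u$.
Let $\arccot$ take values in $(0,\pi)$.
Define $\theta_0(e)=\ell(e)$ and $\theta_{i+1}(e) = \ell(e)+\gamma_i(e)$.
Here $\gamma_i(e)=0$ if $e$ starts at a Dirichlet vertex, and
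\[
	\gamma_i(e) = \arccot \sum_{e' \to u, \ e' \ne \bar e} \cot \theta_i(e')
\]
if $e$ starts at a free vertex $u$.
In particular $\gamma_i(e)=\pi/2$ if $u$ is a Neumann leaf.
We claim that, for $0 \le i \le r$, these angles are well defined and
\begin{equation}
\label{angles}
	0<\theta_i(e)<\pi \ \text{ for every $e$}, \qquad \sum_{e \to v} \cot \theta_i(e)>0 \ \text{ for every free $v$}.
\end{equation}

Fix a free vertex $v$.
The form $\int (|f'|^2-f^2)$ is positive definite on $H_v$.
So there is a unique $\phi$ in $H_v$ which minimizes
\[
	\int_{G'} \big( |\phi'|^2-\phi^2 \big) - 2 \sum_{u \in B_r(v)} \phi(u).
\]
Comparison with $|\phi|$ shows that $\phi \ge 0$.
On each edge, $-\phi''=\phi$.
At each $u$ in $B_r(v)$, the derivatives of $\phi$ in the directions toward $u$ have sum one.
This forces $\phi(u)>0$.
Hence, on an edge $e$ which ends in $B_r(v)$, the function $\phi$ is a positive multiple of $\sin(x+\alpha(e))$, where $0 \le x \le \ell(e)$ and
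\[
	\alpha(e) \ge 0, \qquad \omega(e) := \alpha(e)+\ell(e)<\pi.
\]
The condition at $u$ gives $\sum_{e \to u} \cot \omega(e)>0$.
If $e$ also starts at a vertex $u$ in $B_r(v)$, then $\omega(\bar e)=\pi-\alpha(e)$, and so
\begin{equation}
\label{super}
	\cot \alpha(e) < \sum_{e' \to u, \ e' \ne \bar e} \cot \omega(e').
\end{equation}

We show by induction on $i \le r$ that $\theta_i(e) \le \omega(e)$ whenever $e$ ends in $B_{r-i}(v)$.
This is clear if $i=0$, or if $e$ starts at a Dirichlet vertex.
Suppose that $e$ ends in $B_{r-i-1}(v)$ and starts at a free vertex $u$.
Then $u$ is in $B_{r-i}(v)$.
The induction hypothesis and \eqref{super} give $\gamma_i(e)<\alpha(e)$, so $\theta_{i+1}(e) \le \omega(e)$.

Since $v$ was arbitrary, this proves \eqref{angles} except for the bound $\theta_i(e)<\pi$ on edges which end at a Dirichlet vertex.
If such an edge $e$ also starts at a Dirichlet vertex, then $\theta_i(e)=\ell(e)<\pi$.
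If it starts at a free vertex, then $\theta_i(\bar e)=\ell(e)$, and the second part of \eqref{angles} gives $\cot \gamma_i(e)>-\cot \ell(e)$.
Thus $\ell(e)+\gamma_i(e)<\pi$, and the claim is proved.

\emph{Step 3:}
For $0 \le i<r$, sum the identity $\ell(e) = \theta_{i+1}(e)-\gamma_i(e)$ over all oriented edges.
This gives
\begin{equation}
\label{sum}
	2L(G) = \sum_e \big( \theta_{i+1}(e)-\theta_i(e) \big) + \sum_v \sum_{e \to v} \big( \theta_i(e)-\gamma_i(\bar e) \big).
\end{equation}
Consider the contribution of a vertex $v$ to the last sum.
By \eqref{angles}, it is at most $\pi$ at a Dirichlet vertex, and negative at a Neumann leaf.
If $v$ has degree three, let $x_1 \ge x_2 \ge x_3$ be the cotangents of the three angles $\theta_i(e)$ with $e \to v$.
Then the contribution is
\[
	\sum_{p<q} \arctan(x_p+x_q) - \sum_p \arctan x_p.
\]
If $x_3 \ge 0$, then $\arctan(x_2+x_3) \le \arctan x_2+\arctan x_3$, and the remaining terms add up to at most $\pi$.
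If $x_3<0$, then $\arctan(x_p+x_3) \le \arctan x_p$ for $p=1,2$, and again the remaining terms add up to at most $\pi$.
Therefore the last sum in \eqref{sum} is at most $\pi V$.

Average \eqref{sum} over $0 \le i<r$.
The first sum telescopes, so
\[
	2L(G) \le \frac{2\pi E}{r} + \pi V.
\]
Together with \eqref{ve}, this gives \eqref{length1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmasymp}]
The lower bound is given by the broom in Example~\ref{broom} with $h=k-1$, $p=N$, and $q=\beta$.
If $\nu/k$ is bounded by an absolute constant, then the upper bound follows from Theorem~\ref{thmorder}.
So we may assume that $\nu/k$ is large.

Let $G$ be a grounded graph in $\cG(N,\beta)$.
A vertex of degree greater than three can be replaced by a tree of short edges, without changing $N(G)$ or $\beta(G)$.
By Lemma~\ref{continuity}, we may therefore assume that all degrees are one or three.
Scale $G$ so that $\lambda_k(G)>1$, and write $\lambda=\lambda_1(G)$.
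It suffices to bound $1/\lambda$, and we may assume that $\lambda \le 1/(\pi^2\nu)$.

Let $\psi \ge 0$ be a first eigenfunction with $\int_G \psi^2=1$.
For $t>0$, let $\Omega_t = \{ \psi>t \}$, and let $n(t)$ be the number of points where $\psi=t$.
For all but finitely many $t$, Lemma~\ref{length} applies to $\Omega_t$ with Dirichlet vertices at its boundary points, provided $\Omega_t$ is not empty.
Take $r = \lceil \frac12 \log_2(\nu/k) \rceil$.
Then
\begin{equation}
\label{sharpiso}
	|\Omega_t| \le M + 3\pi n(t), \qquad M := \pi\nu \bigg( 1 + \frac{8}{\log_2(\nu/k)} + 12 \sqrt{\frac{k}{\nu}} \bigg).
\end{equation}
Let $T=\max \psi$.
Let $t_0$ be the supremum of the numbers $t>0$ with $|\{ \psi \ge t \}| \ge \sqrt{M}$, and let $t_0=0$ if there are none.
By Lemma~\ref{height},
\[
	T^2 \le k\pi\lambda, \qquad t_0^2 \le \bigg( (k-1)\pi + \frac{1}{\sqrt{M}} \bigg) \lambda.
\]
Use \eqref{sharpiso} for $t<t_0$, and the bound $|\Omega_t| \le \sqrt{M}$ for $t>t_0$.
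The coarea formula gives
\begin{align*}
	1 = \int_0^T 2t\, |\Omega_t| \, dt &\le M t_0^2 + 6\pi \int_G \psi |\psi'| + \sqrt{M}\, T^2 \\
	&\le \Big( (k-1)\pi M + (k\pi+1)\sqrt{M} \Big) \lambda + 6\pi \sqrt{\lambda}.
\end{align*}
Since $k\pi+1 \le 3\pi(k-1)$ and $6\pi\sqrt{\lambda} \le 6/\sqrt{\nu}$, we obtain
\[
	\frac{1}{\lambda} \le (k-1) \pi M \cdot \frac{1+3/\sqrt{M}}{1-6/\sqrt{\nu}}.
\]
By the definition of $M$, this proves the upper bound in \eqref{asymp}.
\end{proof}

\section{Existence of maximizers}

A \emph{whisker} is an edge of length less than $\pi$ which joins a Dirichlet vertex to a vertex of degree at least three.
The second vertex is the \emph{base} of the whisker.
The \emph{skeleton} of a graph is what remains when the whiskers and their Dirichlet vertices are removed.
An \emph{arc} of the skeleton is a path, possibly closed, whose interior vertices have degree two in the skeleton.

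Lemma~\ref{prune} merges whiskers which have a common base.
The following lemma deals with a large number of whiskers at distinct bases.
It shows that the graph can then be cut at one of the bases with little effect on a low eigenvalue.

\begin{Lemma}
\label{cheapcut}
Let $G$ be a grounded graph in which no two whiskers have the same base.
Assume the skeleton $K$ is a union of at most $m$ arcs, and assume $\lambda := \lambda_j(G)<1/4$.
Let $X$ be a set of $p$ bases, where $p$ is so large that
\[
	\epsilon := \sqrt{ \frac{8\pi j(m+1)}{(1-4\lambda)p} } < 1.
\]
Then there is a vertex $v$ in $X$ such that the graph $G'$ obtained by cutting at $v$ satisfies
\[
	\lambda_j(G') \le \lambda + (1-\epsilon)^{-2}-1.
\]
\end{Lemma}

\begin{proof}
Write $\| f \|_K^2 = \int_K f^2$, and define a form on $H^1_0(G)$ by
\[
	B(f) = \int_G |f'|^2 - \lambda \int_G f^2 + \| f \|_K^2.
\]
On a whisker $w$ with base $v$, we have $\int_w f^2 \le 4 \int_w |f'|^2$ and $f(v)^2 \le \pi \int_w |f'|^2$.
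Hence
\begin{equation}
\label{whisker}
	\int_w \big( |f'|^2-\lambda f^2 \big) \ge (1-4\lambda) \int_w |f'|^2 \ge \frac{1-4\lambda}{\pi} f(v)^2.
\end{equation}
In particular, $\sqrt{B}$ is a norm which is equivalent to the $H^1$ norm.

Let $U$ be the span of the first $j$ eigenfunctions.
On $U$ we have $B(f) \le \| f \|_K^2$, so $\| \cdot \|_K$ is a norm on $U$.
Let $f_1, \ldots, f_j$ be an orthonormal basis of $U$ for this norm.
By \eqref{whisker},
\[
	\sum_{v \in X} \sum_{i=1}^j f_i(v)^2 \le \frac{\pi}{1-4\lambda} \sum_{i=1}^j B(f_i) \le \frac{\pi j}{1-4\lambda}.
\]
So there is a vertex $v$ in $X$ such that
\begin{equation}
\label{small}
	f(v)^2 \le \frac{\pi j}{(1-4\lambda)p}\, \| f \|_K^2 \qquad \text{for all $f$ in $U$.}
\end{equation}

Let $\eta$ minimize $B$ subject to $\eta(v)=1$.
The minimizer is unique, so $\eta \ge 0$.
We claim that
\begin{equation}
\label{eta}
	\| \eta \|_K^2 \le 8(m+1).
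\end{equation}
Define $\zeta = \max(0,1-\dist(\cdot,v))$ on $K$.
After splitting one arc at $v$, the support of $\zeta$ meets each arc in a set of length at most two.
So the support has length at most $2(m+1)$.
Let $\tilde\eta = \min(\eta,\zeta)$ on $K$.
On each whisker, let $\tilde\eta$ be $\eta$ times a constant in $[0,1]$, chosen to make $\tilde\eta$ continuous.
Then $\tilde\eta(v)=1$, so $B(\eta) \le B(\tilde\eta)$.
By \eqref{whisker}, each whisker contributes at least as much to $B(\eta)$ as to $B(\tilde\eta)$.
Therefore
\[
	\int_{K \cap \{ \eta>\zeta \}} \big( |\eta'|^2+(1-\lambda)\eta^2 \big) \le \int_K \big( |\zeta'|^2+\zeta^2 \big) \le 4(m+1).
\]
The integral of $\eta^2$ over $K \cap \{ \eta \le \zeta \}$ is at most $2(m+1)$.
Since $1-\lambda>3/4$, this proves \eqref{eta}.

The map $Pf = f-f(v)\eta$ is the $B$-orthogonal projection onto the functions which vanish at $v$.
For $f$ in $U$, the bounds \eqref{small} and \eqref{eta} give $\| Pf \|_K \ge (1-\epsilon) \| f \|_K$.
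Hence $P$ is injective on $U$, and
\[
	B(Pf) \le B(f) \le \| f \|_K^2 \le (1-\epsilon)^{-2} \| Pf \|_K^2.
\]
Thus $P(U)$ is a $j$-dimensional subspace of $H^1_0(G')$ on which the Rayleigh quotient is at most $\lambda+(1-\epsilon)^{-2}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexist}]
Write $\Lambda = \Lambda_{k,j}(N,\beta)$.
It is finite by Theorem~\ref{thmorder}.
If $\Lambda=4$, then the graph in Example~\ref{intervals} is a maximizer.
So we may assume that $\Lambda>4$.

Call a sequence $G_n$ in $\cG(N,\beta)$ \emph{extremal} if
\[
	\lambda_k(G_n)>1, \qquad \lambda_j(G_n)>0, \qquad \limsup_{n \to \infty} \lambda_j(G_n) \le 1/\Lambda.
\]
Extremal sequences exist, by scaling a maximizing sequence.
The definition of $\Lambda$ forces $\lambda_k(G_n) \to 1$ and $\lambda_j(G_n) \to 1/\Lambda$.
Discarding finitely many terms, we always assume that $\lambda_j(G_n)<1/4$.
We first find an extremal sequence with a bounded number of edges, and then pass to the limit.

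\emph{Step 1:}
If some extremal sequence has infinitely many terms without Dirichlet vertices, then \eqref{count} bounds the number of edges in those terms.
So assume that there is an extremal sequence of grounded graphs.

Call a component \emph{essential} if it contains a cycle, contains a Neumann leaf, or has an eigenvalue which is at most one.
Let $c(G)$ be the number of essential components, and define
\[
	\tau(G) = c(G)-2\beta(G).
\]
If $G$ is in $\cG(N,\beta)$ and $\lambda_k(G)>1$, then $c(G) \le N+\beta+k-1$.
Thus $\tau$ takes finitely many values on such graphs.
Choose an extremal sequence of grounded graphs on which $\tau$ is constant and as large as possible.

Apply the following operations to $G_n$ for as long as possible.
\begin{enumerate}
\item[(i)] Suppress a vertex of degree two.
\item[(ii)] Merge two whiskers with a common base, as in Lemma~\ref{prune}(a).
\item[(iii)] Delete a component which is a single edge of length less than $\pi$ joining two Dirichlet vertices.
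\end{enumerate}
Each operation reduces the number of edges, so the process stops.
The graph remains grounded, and its numbers of cycles and Neumann leaves do not change.
By Lemma~\ref{prune}, the operations preserve $\tau$ and the inequality $\lambda_k>1$, and they do not increase $\lambda_j$.
So we may assume that none of them applies to any $G_n$.

Let $K_n$ be the skeleton of $G_n$.
Each base carries one whisker, so it has degree at least two in $K_n$.
A pendant vertex of $K_n$ is therefore a Neumann leaf, or a Dirichlet vertex on an edge of length at least $\pi$, or a Dirichlet vertex adjacent to a Neumann leaf.
By \eqref{longedges}, there are at most $2N+2k$ of these.
By \eqref{count}, the skeleton is a union of at most $m=3\beta+4N+4k$ arcs.
If $G_n$ has $w_n$ whiskers, then it has at most $m+2w_n$ edges.
It remains to show that $w_n$ is bounded.

Suppose not, and pass to a subsequence with $w_n \to \infty$.
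Let $X_n$ be the set of bases which have degree two in $K_n$.
It contains at least $w_n-2m$ vertices.
Since $\lambda_j(G_n) \to 1/\Lambda<1/4$, Lemma~\ref{cheapcut} gives vertices $v_n$ in $X_n$ such that the graphs $G_n'$ obtained by cutting at $v_n$ satisfy $\lambda_j(G_n') \le \lambda_j(G_n)+o(1)$.
By \eqref{interlace}, the graphs $G_n'$ form an extremal sequence of grounded graphs.
We claim that $\tau(G_n')>\tau(G_n)$, and we consider two cases.

\emph{Case 1:}
The vertex $v_n$ lies on a cycle.
Then the cut lowers the Betti number by one.
It affects only one component, so it lowers $c$ by at most one.
Hence $\tau$ increases.

\emph{Case 2:}
The vertex $v_n$ lies on no cycle.
Then the Betti number is unchanged, and the component of $v_n$ splits into the whisker at $v_n$ and two other parts.
Each of these two parts contains a cycle or a pendant vertex of $K_n$.
Such a pendant vertex is a Neumann leaf or lies on an edge of length at least $\pi$, because a Dirichlet vertex adjacent to a Neumann leaf belongs to a component with only one edge.
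So both parts are essential, and $\tau$ increases.

A subsequence of $G_n'$ now contradicts the maximality of $\tau$.
This proves that the number of edges is bounded.

\emph{Step 2:}
Let $G_n$ be an extremal sequence with a bounded number of edges.
By \eqref{longedges}, the edge lengths are bounded.
An eigenfunction with a positive eigenvalue has a zero in every component, so $\lambda_j(G_n) \ge L(G_n)^{-2}$.
Thus the total length does not tend to zero.
After passing to a subsequence, Lemma~\ref{continuity} gives a graph $G$, connected or grounded, with
\[
	\lambda_k(G)=1, \qquad \lambda_j(G)=1/\Lambda.
\]

The graph $G$ may have more than $N$ Neumann leaves, because a shrinking cycle can leave a pendant vertex behind.
Each Neumann leaf of $G$ is the image of a connected subgraph of $G_n$ which contains no Dirichlet vertex and meets exactly one end of a surviving edge.
This subgraph contains a Neumann leaf of $G_n$ or a cycle.
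In the second case, contracting it lowers the Betti number.
It follows that
\[
	\beta(G) + \max \big( N(G)-N,0 \big) \le \beta.
\]
Replace $\max(N(G)-N,0)$ Neumann leaves by loops, using Lemma~\ref{prune}(b).
The resulting graph $G^*$ is in $\cG(N,\beta)$.
It satisfies $\lambda_k(G^*)=1$ and $0<\lambda_j(G^*) \le 1/\Lambda$, so it is a maximizer.
\end{proof}

We end with an example showing that disconnected graphs, or equivalently Dirichlet conditions at non-pendant vertices, cannot be excluded from Theorem~\ref{thmexist}.
It uses the following result \cite[Theorem~1.2]{HKR}.
A tree whose leaves are all Dirichlet vertices satisfies $\lambda_2 \le 4\lambda_1$, with equality only for intervals and equilateral stars.

\begin{Example}
\label{notconnected}
Let $G$ be a connected graph in $\cG(0,0)$.
We show that $\lambda_3(G)<4\lambda_2(G)$.
Let $T_1$ and $T_2$ be two nodal domains of a second eigenfunction, regarded as trees with Dirichlet leaves.
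Then $\lambda_1(T_1)=\lambda_1(T_2)=\lambda_2(G)$.
Let $x$ be a leaf of $T_1$ which is not a leaf of $G$, and let $\phi$ be a second eigenfunction of $T_1$.
If $T_1$ is an interval or an equilateral star, choose $\phi$ with $\phi'(x) \ne 0$.

Extend $\phi$ and the first eigenfunctions of $T_1$ and $T_2$ by zero.
They span a three-dimensional space on which the Rayleigh quotient is at most $\lambda_2(T_1) \le 4\lambda_2(G)$.
Suppose that $\lambda_3(G)=4\lambda_2(G)$.
Then $T_1$ is an interval or an equilateral star.
A non-zero function in this space which is orthogonal to the first two eigenfunctions of $G$ must be an eigenfunction of $G$ and a multiple of $\phi$.
But $\phi$ violates the vertex condition at $x$.

Hence $\lambda_3(G)<4\lambda_2(G)$.
By Example~\ref{intervals}, it follows that $\Lambda_{3,2}(0,0)=4$.
This value is attained by two disjoint intervals of equal length, and by no connected graph in $\cG(0,0)$.
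\end{Example}

\end{document}
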